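\documentclass[11pt,reqno]{amsart}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TFib}{\mathsf{TFib}}
\newcommand{\TCof}{\mathsf{TCof}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\too}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Cartesian cubical model structure]{A direct construction of the Cartesian cubical model structure}
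\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Awodey's theorem that the unbiased fibrations of Cartesian cubical sets belong to a Quillen model structure. Fibrations are extended across open boxes by a pushforward followed by a retraction. No universe, Frobenius condition, or equivalence extension property is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The cubical interpretations of univalent type theory \cite{CCHM,ABCHFL} come with notions of fibration, defined by filling open boxes. C.~Sattler \cite{Sattler} showed that, when the cubes have connections, such fibrations belong to a Quillen model structure. The \emph{Cartesian} cubes have finite products but no connections, and there one uses \emph{unbiased} boxes, whose floor may be the graph of any map into the interval. The corresponding model structure is due to E.~Cavallo, A.~M\"ortberg and A.~Swan \cite{CMS} and to S.~Awodey \cite{Awodey}. We shall prove the main theorem of \cite{Awodey}, which appears below as Theorem~\ref{thm:main}, using the same definition of model structure.

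\begin{definition}\label{def:qms}
Classes of maps $(\CC,\WW,\FF)$ in a complete and cocomplete category form a \emph{Quillen model structure} when
\begin{enumerate}
\item both $(\CC,\WW\cap\FF)$ and $(\CC\cap\WW,\FF)$ are weak factorization systems, and
\item whenever two of $f$, $g$, $gf$ belong to $\WW$, all three do (\emph{3-for-2}).
\end{enumerate}
\end{definition}

The difficult step is the \emph{fibration extension property}: every fibration is a pullback of one with a fibrant base. In \cite{Awodey} this takes four sections, which prove the Frobenius condition, build a universal fibration with a realignment property, establish the equivalence extension property, and deduce that the universe is fibrant. Awodey remarks that a more direct argument is likely to exist. Parts of his proof have since been shortened. The Frobenius condition has simpler proofs \cite{HR,Barton}, and the whole construction has been organized around cylindrical premodel structures in \cite[\S3]{CS} and \cite[\S3]{ACCRS}. Universes can be avoided by extending fibrations one cell at a time, as in \cite{Sattler,GSS} and, for the algebraic small object argument, \cite{CSsat}. All the proofs that we know of, however, pass through the equivalence extension property, and so require some fiberwise homotopy theory before a model structure is available.

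The proof given here replaces that machinery by one observation. Let $D\subseteq Z\times\I$ be an open box, with projection $r:D\to Z$, and let $Y\to D$ be a fibration. Then
\[
\text{\emph{the counit $r^*r_*Y\to Y$ is a trivial fibration,}}
\]
because a lifting problem against it is just another box-filling problem in $Y$. It follows that $r_*Y\times\I$ is a fibration over the whole of $Z\times\I$, whose restriction to $D$ deforms onto $Y$. Extending the deformation produces a retract of $r_*Y\times\I$ that extends $Y$. Apart from such manipulations of lifting properties, the only result we use is Quillen's small object argument.

Several ingredients are borrowed. When the box is an entire cylinder, $r_*Y$ is the familiar object of sections used to compare the two ends of a fibration, as in \cite[\S3]{GSS}. What we believe to be new is its use on the open box itself to solve the extension problem. The retraction in Lemma~\ref{lem:retract} is adapted from the deformation retract case in the proof of simplicial univalence \cite[Theorem 3.4.1]{KL}. The induction over cells follows \cite{Sattler}. The treatment of weak equivalences is a streamlined form of standard arguments \cite{Cisinski,JT}, and the reduction to fibration extension is the one in \cite[\S4]{Awodey}. All of these are proved below in the form in which we need them.

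We work in ordinary set theory, with choice and without large cardinals. Awodey's theorem allows any class of cofibrations satisfying a list of axioms. We show that in Cartesian cubical sets exactly one class satisfies them, so our proof covers every case of the theorem. It does not provide the constructive variants that are among the motivations of \cite{Awodey}.

Section~\ref{sec:cset} fixes notation, and Sections~\ref{sec:cof} and~\ref{sec:fib} set up the two weak factorization systems. Section~\ref{sec:weq} reduces the theorem to the fibration extension property, which is proved in Section~\ref{sec:fep}.

\section{Cartesian cubical sets}\label{sec:cset}

\begin{definition}
The \emph{Cartesian cube category} $\Box$ has objects $[n]$ for $n\geq0$. A map $[m]\to[n]$ is an $n$-tuple of elements of $\{0,x_1,\dots,x_m,1\}$, and maps compose by substitution. We write $\cSet$ for the category of presheaves on $\Box$, and call the elements of a presheaf its \emph{cubes}.
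\end{definition}

Since $[m]\times[n]=[m+n]$, the presheaf represented by $[n]$ is the power $\I^n$ of the \emph{interval} $\I$ represented by $[1]$, and $(X^\I)_n=X_{n+1}$. The two endpoints $0,1:1\to\I$ are disjoint, with union $\partial\I$. Given $Y\to X$ and $A\subseteq X$, we write $Y|_A$ for the preimage of $A$.

Call a cubical set \emph{cyclic} if it is generated by one cube, that is, if it is a quotient of some $\I^n$. We shall use three elementary facts, each of which is checked on cubes.
\begin{enumerate}
\item[(F1)] If $Z$ is cyclic, so is $Z\times\I$. A map from a cyclic object into a union of subobjects factors through one of them.
\item[(F2)] Let $S\subseteq T$ and $v:T'\to T$. Say that $v$ is \emph{bijective off $S$} if every cube of $T$ outside $S$ has exactly one preimage. In that case $S\subseteq T$ is a pushout of $v^{-1}S\subseteq T'$. Conversely, every pushout of an inclusion has this form.
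\item[(F3)] For subobjects $A,B$ of one object, $A\subseteq A\cup B$ is a pushout of $A\cap B\subseteq B$.
\end{enumerate}

We also recall the \emph{small object argument} \cite[Theorem 2.1.14 and Corollary 2.1.15]{Hovey}. For a set $\mathcal{S}$ of maps of presheaves, the maps with the right lifting property against $\mathcal{S}$ form the right class of a weak factorization system. Every map factors as a transfinite composite of pushouts of members of $\mathcal{S}$ followed by a right map, and the left maps are the retracts of such composites.

\section{The cofibration weak factorization system}\label{sec:cof}

\begin{definition}[\cite{Awodey}]\label{def:cof}
A \emph{class of cofibrations} is a class $\CC$ of monomorphisms such that:
\begin{enumerate}
\item[(C0)] $\CC$ contains every map $0\to X$;
\item[(C1)] $\CC$ contains the isomorphisms;
\item[(C2)] $\CC$ is closed under composition;
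\item[(C3)] $\CC$ is stable under pullback;
\item[(C4)] $\CC$ is classified by a subobject $\Phi\subseteq\Omega$ of the subobject classifier, so that a monomorphism is in $\CC$ just when its characteristic map factors through $\Phi$;
\item[(C5)] $\CC$ contains both endpoints $1\to\I$;
\item[(C6)] $\CC$ is closed under binary unions of subobjects;
\item[(C7)] $\CC$ contains the diagonal $\I\to\I\times\I$;
\item[(C8)] $\CC$ is preserved by the functor $(-)^\I$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:monos}
The monomorphisms of $\cSet$ form a class of cofibrations, and there is no other.
\end{proposition}

\begin{proof}
The first claim is clear. Let $\CC$ satisfy the axioms. By (C0)--(C3) and (C6), the subobjects of $\I^n$ that lie in $\CC$ are closed under finite unions and finite intersections. By (C3), (C5) and (C7), they include those defined by one equation
\[
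y_k=0,\qquad y_k=1,\qquad\text{or}\qquad y_k=y_l
\]
in the coordinates $y_1,\dots,y_n$.

The image of a map $u=(u_1,\dots,u_n):\I^m\to\I^n$ is defined by those of these equations that $u$ satisfies. Indeed, let $y$ be a cube satisfying them. Put $w_j=y_k$ if $u_k=x_j$ for some $k$, which is independent of the choice of $k$, and put $w_j=0$ if $x_j$ does not occur in $u$. Then $y=uw$. Thus $\I^n$ has only finitely many cyclic subobjects, and all of them lie in $\CC$. Any subobject of $\I^n$ is a union of cyclic ones, so it too lies in $\CC$. Hence $\Phi_n=\Omega_n$ for all $n$, and (C4) gives the result.
\end{proof}

From now on, then, $\CC$ is the class of monomorphisms. A \emph{trivial fibration} is a map with the right lifting property against $\CC$, and $\TFib$ denotes the class of these.

\begin{proposition}[cf.\ {\cite[Proposition 1.2.27]{Cisinski}}]\label{prop:cofwfs}
A map is a trivial fibration if it lifts against the inclusions $C\subseteq Z$ with $Z$ cyclic. The pair $(\CC,\TFib)$ is a weak factorization system.
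\end{proposition}

\begin{proof}
Given any inclusion $A\subseteq B$, well-order the cubes of $B$ and adjoin to $A$, one at a time, the cyclic subobjects that they generate. By (F3), each step is a pushout of an inclusion with cyclic codomain. This proves the first claim. Up to isomorphism these inclusions form a set, and monomorphisms are closed under pushout, transfinite composition and retracts. The small object argument therefore gives the second claim.
\end{proof}

A \emph{homotopy} $h:f\sim g$ between maps $X\to Y$ is a map $h:X\times\I\to Y$ whose restrictions $h_0,h_1$ to the two ends are $f,g$. It is \emph{constant} if it factors through the projection $\pi:X\times\I\to X$.

\begin{lemma}\label{lem:deform}
A trivial fibration $e:E\to Y$ has a section $s$ and a homotopy $h:1_E\sim se$ such that $eh=e\pi$ and $h$ is constant on the subobject $sY\subseteq E$.
\end{lemma}

\begin{proof}
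Lift against $0\to Y$ to obtain $s$. The stated conditions prescribe $h$ consistently on $(sY\times\I)\cup(E\times\partial\I)$, as a lift of $e\pi$. Now lift against the inclusion of this subobject in $E\times\I$.
\end{proof}

\section{The fibration weak factorization system}\label{sec:fib}

\begin{definition}[\cite{Awodey}]\label{def:fib}
A map $f:Y\to X$ is an \emph{(unbiased) fibration} if
\begin{equation}\label{eq:fib}
(f^\I\times\I,\eval):Y^\I\times\I\too(X^\I\times\I)\times_XY
\end{equation}
is a trivial fibration, where the pullback is formed along $\eval:X^\I\times\I\to X$. The class of fibrations is denoted $\FF$. An object $K$ is \emph{fibrant} if $K\to1$ is a fibration.
\end{definition}

\subsection*{Open boxes.}
For $i:Z\to\I$, let $\Gamma_i\subseteq Z\times\I$ be the graph of $i$. Given also $C\subseteq Z$, the \emph{open box} with walls over $C$ and floor $\Gamma_i$ is
\[
D(C,i)\ =\ (C\times\I)\cup\Gamma_i\ \subseteq\ Z\times\I\,.
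\]
We call this inclusion a \emph{box inclusion on $Z$}. For any map $v:Z'\to Z$ we have
\begin{equation}\label{eq:boxpb}
(v\times\I)^{-1}D(C,i)=D(v^{-1}C,iv)\,.
\end{equation}

\begin{proposition}\label{prop:fibchar}
For a map $f:Y\to X$ the following are equivalent.
\begin{enumerate}
\item $f$ is a fibration.
\item $f$ lifts against all box inclusions.
\item $f$ lifts against the box inclusions on cyclic objects.
\end{enumerate}
\end{proposition}

\begin{proof}
A commutative square from $C\subseteq Z$ to the map \eqref{eq:fib} consists of maps $i:Z\to\I$ and $h:Z\times\I\to X$, together with lifts of $h$ along $f$ on $\Gamma_i$ and on $C\times\I$ that agree on the intersection. A diagonal filler is a lift of $h$ extending both. This is exactly a lifting problem of $D(C,i)\subseteq Z\times\I$ against $f$. Thus (1) is equivalent to (2), and by Proposition~\ref{prop:cofwfs} also to (3).
\end{proof}

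Let $\TCof$ be the class of \emph{trivial cofibrations}, the maps with the left lifting property against $\FF$. By (3) and the small object argument, $(\TCof,\FF)$ is a weak factorization system. Box inclusions are monic, so $\TFib\subseteq\FF$ and $\TCof\subseteq\CC$.

Taking $i$ to be constant at an endpoint $\epsilon$ gives \emph{homotopy lifting}: if $f:Y\to X$ is a fibration, $C\subseteq Z$, and $h:Z\times\I\to X$, then any compatible lifts of $h_\epsilon$ and of $h|_{C\times\I}$ extend to a lift of $h$.

\section{The weak equivalences}\label{sec:weq}

\begin{lemma}\label{lem:paths}
Let $K$ be fibrant. Then homotopy is an equivalence relation on maps $X\to K$, and the endpoint map $K^\I\to K\times K$ is a fibration.
\end{lemma}

\begin{proof}
Homotopy is reflexive, so for the first claim it suffices to show that $f\sim g$ and $f\sim g'$ imply $g\sim g'$. The two given homotopies define a map $(X\times\partial\I)\times\I\to K$. By homotopy lifting it extends to $(X\times\I)\times\I$, starting from the constant homotopy at $f$. The other end is a homotopy $g\sim g'$.

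A lifting problem of $D(C,i)\subseteq Z\times\I$ against $K^\I\to K\times K$ transposes to the problem of extending a map into $K$ from
\[
\{(z,t,s)\mid z\in C\ \text{ or }\ t=i(z)\ \text{ or }\ s\in\partial\I\}\ \subseteq\ Z\times\I\times\I\,.
\]
After exchanging $s$ and $t$, this is the box inclusion on $Z\times\I$ with walls over $(C\times\I)\cup(Z\times\partial\I)$ and floor $\Gamma_{i\pi}$. So the extension exists.
\end{proof}

The set $\pi_0(X)$ of \emph{connected components} is the coequalizer of the endpoint maps $X_1\rightrightarrows X_0$. For fibrant $K$, the lemma identifies $\pi_0(K^X)$ with the set $[X,K]$ of homotopy classes of maps $X\to K$.

\begin{definition}\label{def:weq}
A map $w:X\to Y$ is a \emph{weak equivalence} if $\pi_0(K^w):[Y,K]\to[X,K]$ is a bijection for every fibrant $K$. The class of weak equivalences is denoted $\WW$.
\end{definition}

Since bijections satisfy 3-for-2, so does $\WW$. The work lies in condition (1) of Definition~\ref{def:qms}.

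\begin{lemma}\label{lem:easy}
Trivial fibrations and trivial cofibrations are weak equivalences.
\end{lemma}

\begin{proof}
Homotopic maps induce the same function on $[-,K]$, so the claim for trivial fibrations follows from Lemma~\ref{lem:deform}. If $j:A\to B$ is a trivial cofibration and $K$ is fibrant, then $[B,K]\to[A,K]$ is surjective because $j$ lifts against $K\to1$. It is injective because $j$ lifts against $K^\I\to K\times K$.
\end{proof}

\begin{proposition}\label{prop:lift}
A monomorphism $c:A\to B$ in $\WW$ lifts against every fibration $f:Y\to X$ with $X$ fibrant.
\end{proposition}

\begin{proof}
Consider a lifting problem
\[
\begin{tikzcd}
A \ar[d,tail,"c"'] \ar[r,"a"] & Y \ar[d,two heads,"f"] \\
B \ar[r,"b"'] & X
\end{tikzcd}
\]
and choose a trivial cofibration $j:A\to\bar A$ with $\bar A$ fibrant. Since $c\in\WW$, there is a map $u:B\to\bar A$ with $uc\sim j$. By homotopy lifting for $\bar A\to1$ we may arrange that $uc=j$. Since $X$ is fibrant, there is a map $x:\bar A\to X$ with $xj=bc$. Then $xuc=bc$, so, using $c\in\WW$ again, there is a homotopy $h:xu\sim b$.

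Lift $h(c\times\I)$ to a homotopy $k:A\times\I\to Y$ with $k_1=a$. We have $fk_0=xuc=xj$, so lifting $j$ against $f$ gives $y:\bar A\to Y$ with $yj=k_0$ and $fy=x$. Now $yu$ lifts $h_0$, and $yuc=k_0$. By homotopy lifting, $h$ has a lift $H$ with $H_0=yu$ and $H(c\times\I)=k$. Its other end satisfies $H_1c=a$ and $fH_1=b$.
\end{proof}

\subsection*{Reduction to fibration extension.}

\begin{definition}\label{def:fep}
The \emph{fibration extension property} asserts that every fibration is a pullback of a fibration with fibrant codomain.
\end{definition}

This is equivalent to the usual statement that fibrations extend along trivial cofibrations: in one direction, extend the map into the fibrant codomain and pull back; in the other, extend along a fibrant replacement.

\begin{proposition}\label{prop:reduction}
If the fibration extension property holds, then $\CC\cap\WW=\TCof$ and $\FF\cap\WW=\TFib$.
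\end{proposition}

\begin{proof}
The inclusions from right to left follow from Lemma~\ref{lem:easy}. A map in $\CC\cap\WW$ lifts against fibrations with fibrant codomain by Proposition~\ref{prop:lift}. It therefore lifts against their pullbacks, which by assumption include all fibrations. So it lies in $\TCof$.

Given $f\in\FF\cap\WW$, write $f=ec$ with $c\in\CC$ and $e\in\TFib$. Then $c\in\WW$ by 3-for-2, so $c$ lifts against $f$ by what we have just shown. This makes $f$ a retract of $e$, and hence a trivial fibration.
\end{proof}

\section{The fibration extension property}\label{sec:fep}

We first extend fibrations along box inclusions, and then along the cell attachments that make up a fibrant replacement. For a map $r$, we write $r^*\dashv r_*$ for pullback and pushforward between the slice categories.

\subsection*{Extension across an open box.}

\begin{lemma}\label{lem:counit}
Let $D=D(C,i)\subseteq Z\times\I$ be an open box, with projection $r:D\to Z$, and let $Y\to D$ be a fibration. Then the counit
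\[
e:r^*r_*Y\too Y
\]
is a trivial fibration, and $r_*Y\to Z$ is a fibration.
\end{lemma}

\begin{proof}
For $z:T\to Z$ put $T_C=z^{-1}C$ and
\[
D_T\ =\ T\times_ZD\ =\ (T_C\times\I)\cup\Gamma_{iz}\ \subseteq\ T\times\I\,.
\]
A map $T\to D$ is a pair $(z,t)$, where $t:T\to\I$ satisfies $\Gamma_t\subseteq D_T$. By adjointness, a map $T\to r^*r_*Y$ over $(z,t)$ is the same as a map $D_T\to Y$ over $D$. Composing with $e$ restricts that map to $\Gamma_t\cong T$.

Consider a lifting problem of an inclusion $S\subseteq T$ against $e$, and let $(z,t)$ be the resulting map $T\to Y\to D$. The problem consists of compatible maps $D_S\to Y$ and $\Gamma_t\to Y$ over $D$, and asks for a common extension to $D_T$. It is therefore a lifting problem of
\begin{equation}\label{eq:newbox}
D_S\cup\Gamma_t\ \subseteq\ D_T
\end{equation}
against $Y\to D$. Since $\Gamma_t\subseteq D_T$, the maps $t$ and $iz$ agree on every cube outside $T_C$. Writing $S_C=S\cap T_C$, we can thus rewrite \eqref{eq:newbox} as
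\[
(S_C\times\I)\cup\Gamma_t\ \subseteq\ (T_C\times\I)\cup\Gamma_t\,.
\]
By (F3), this is a pushout of the box inclusion $D(S_C,t|_{T_C})\subseteq T_C\times\I$. So the lift exists, and $e$ is a trivial fibration.

The composite $r^*r_*Y\to Y\to D$ is consequently a fibration. Its pullback along the section $\langle1,i\rangle:Z\to D$ of $r$ is $r_*Y\to Z$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $q:E\to B$ be a fibration, let $D\subseteq B$, and let $e:E|_D\to Y$ be a trivial fibration over $D$. Then there is a fibration $Y'\to B$ with $Y'|_D\cong Y$ over $D$.
\end{lemma}

\begin{proof}
Use the section from Lemma~\ref{lem:deform} to regard $Y$ as a subobject of $E|_D$. That lemma also gives a homotopy $h$, over $D$ and constant on $Y$, from the identity of $E|_D$ to a map with image $Y$. Let $Y'$ be the union of all subobjects $V\subseteq E$ such that $V|_D\subseteq Y$. Then $Y'|_D=Y$, and it suffices to show that $Y'$ is a retract of $E$ over $B$.

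The homotopy $h$ agrees on $Y$ with the constant homotopy on $Y'$, so the two define a homotopy on $E|_D\cup Y'$. By homotopy lifting for $q$, this extends to $H:E\times\I\to E$ with $H_0=1_E$ and $qH=q\pi$. The map $\rho=H_1$ lies over $B$ and is the identity on $Y'$. Moreover,
\[
\rho(E)|_D\ =\ \rho(E|_D)\ \subseteq\ Y\,.
\]
Hence $\rho(E)\subseteq Y'$ by the definition of $Y'$, and $\rho$ is the required retraction.
\end{proof}

\begin{corollary}\label{cor:box}
Every fibration $Y\to D$ over an open box $D\subseteq Z\times\I$ is the restriction of a fibration over $Z\times\I$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:counit}, $r_*Y\times\I\to Z\times\I$ is a fibration, and its restriction $r^*r_*Y$ to $D$ has a trivial fibration to $Y$ over $D$. Apply Lemma~\ref{lem:retract}.
\end{proof}

\subsection*{Attaching cells.}

\begin{lemma}\label{lem:glue}
Consider a pushout of an inclusion,
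\begin{equation}\label{eq:cell}
\begin{tikzcd}
D \ar[d,hook] \ar[r] & X \ar[d,hook] \\
B \ar[r,"g"'] & X'.
\end{tikzcd}
\end{equation}
A map $f:Y'\to X'$ is a fibration if its pullbacks to $X$ and to $B$ are fibrations.
\end{lemma}

\begin{proof}
Take a lifting problem of $D(C,i)\subseteq Z\times\I$ against $f$, with lower map $h:Z\times\I\to X'$ and transpose $\tilde h:Z\to(X')^\I$. Let $Z_0=\tilde h^{-1}(X^\I)$. Then $h$ maps $Z_0\times\I$ into $X$, so the restriction of the problem to $Z_0\times\I$ has a solution. Together with the given data, this solution defines a lift of $h$ on $D(C\cup Z_0,i)$. We may therefore assume that $Z_0\subseteq C$.

The map $g$ is bijective off $X$ by (F2). Since $(-)^\I$ shifts dimensions by one, $g^\I$ is bijective off $X^\I$. Its pullback $v:Z'\to Z$ along $\tilde h$ is thus bijective off $C$, and so $v\times\I$ is bijective off $D(C,i)$. By (F2) and \eqref{eq:boxpb}, our box inclusion is a pushout of
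\[
D(v^{-1}C,iv)\ \subseteq\ Z'\times\I\,,
\]
and it suffices to solve the induced problem for the latter. Its lower map $h(v\times\I)$ factors through $g$, by the definition of $Z'$. So it has a solution, because $g^*f$ is a fibration.
\end{proof}

\begin{proposition}\label{prop:fep}
The fibration extension property holds.
\end{proposition}

\begin{proof}
Let $Y\to X$ be a fibration. The small object argument gives a chain $(X_\alpha)_{\alpha\leq\kappa}$ with $X_0=X$ and $X_\kappa$ fibrant, in which each $X_\alpha\subseteq X_{\alpha+1}$ is a pushout of a box inclusion and each limit stage is the union of the earlier ones. Starting from $Y_0=Y$, we construct fibrations $Y_\alpha\to X_\alpha$ such that $Y_\alpha|_{X_\beta}=Y_\beta$ for $\beta\leq\alpha$.

Suppose that $X_{\alpha+1}$ is obtained by attaching a box inclusion $D\subseteq B$ along $a:D\to X_\alpha$. By Corollary~\ref{cor:box} there is a fibration $V\to B$ with $V|_D=a^*Y_\alpha$. Set
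\[
Y_{\alpha+1}\ =\ Y_\alpha+_{V|_D}V\ \too\ X_\alpha+_DB\ =\ X_{\alpha+1}\,.
\]
By (F2), the fiber of this map over a cube of $X_\alpha$ is the fiber of $Y_\alpha$, and its fiber over a cube of $B$ outside $D$ is the fiber of $V$. Since $V|_D=a^*Y_\alpha$, its pullbacks to $X_\alpha$ and to $B$ are therefore $Y_\alpha$ and $V$. It is a fibration by Lemma~\ref{lem:glue}.

At a limit ordinal $\lambda$, let $Y_\lambda$ be the union of the $Y_\alpha$ for $\alpha<\lambda$. It restricts to $Y_\alpha$ over each $X_\alpha$. If $Z$ is cyclic, every map $Z\times\I\to X_\lambda$ factors through some such $X_\alpha$ by (F1). Hence $Y_\lambda\to X_\lambda$ is a fibration by Proposition~\ref{prop:fibchar}(3).

The given fibration is then a pullback of $Y_\kappa\to X_\kappa$.
\end{proof}

\begin{theorem}[\cite{Awodey}]\label{thm:main}
Let $\CC$ be any class of monomorphisms of $\cSet$ satisfying \textup{(C0)--(C8)}. Then $\cSet$ carries a Quillen model structure $(\CC,\WW,\FF)$ in which:
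\begin{enumerate}
\item the cofibrations are the members of $\CC$;
\item a map $f:Y\to X$ is a fibration just when
\[
(f^\I\times\I,\eval):Y^\I\times\I\too(X^\I\times\I)\times_XY
\]
has the right lifting property against $\CC$;
\item a map $w:X\to Y$ is a weak equivalence just when $K^w:K^Y\to K^X$ induces a bijection on connected components for all fibrant $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:monos}, $\CC$ is the class of monomorphisms, so the classes in (2) and (3) are those of Definitions~\ref{def:fib} and~\ref{def:weq}. The class $\WW$ satisfies 3-for-2. By Propositions~\ref{prop:reduction} and~\ref{prop:fep}, the pairs $(\CC,\WW\cap\FF)$ and $(\CC\cap\WW,\FF)$ are the weak factorization systems $(\CC,\TFib)$ and $(\TCof,\FF)$ of Sections~\ref{sec:cof} and~\ref{sec:fib}.
\end{proof}

\begin{remark}
Only Proposition~\ref{prop:monos} used the explicit description of the maps of $\Box$. Everything else applies to presheaves on any small category with finite products, with $\I$ a representable having two disjoint points and with the monomorphisms as cofibrations. This includes Cartesian cubes with connections or reversals. We make no claim about smaller classes of cofibrations on those sites.
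\end{remark}

\end{document}
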